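# Average performance of Orthogonal Matching Pursuit with slow or no coefficient decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much coefficient decay Orthogonal Matching Pursuit (OMP) needs to recover an $S$-sparse signal with random support in a dictionary $\Phi\in\mathbb R^{d\times K}$ of coherence $\mu$. If the sorted coefficients halve every $T$ terms, the known guarantees require $ST\mu^2\lesssim1$. Under the usual conditions for a random support to be well conditioned, we show that $T\mu\lesssim1$ suffices for recovery in $S$ steps, and that this is optimal up to a constant. For geometric coefficients with parameter $\alpha$, this replaces $S\mu^2\lesssim1-\alpha$ by $\mu\lesssim1-\alpha$. If OMP runs until the residual vanishes, then $ST\mu^3\lesssim1$ suffices in redundant tight frames, up to logarithms. Without any decay, and for any dictionary with $\mu\lesssim d^{-1/2}$ and $\|\Phi\|^2\lesssim K/d$, OMP recovers all signals on a random support of size $d^{3/4}$, again up to logarithms. The previous exponent was $1/2$, and $3/4$ is optimal.

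**Keywords:** sparse approximation; Orthogonal Matching Pursuit; random supports; square-root bottleneck

## 1 Introduction

A signal $y\in\mathbb R^d$ is $S$-sparse in a dictionary $\Phi=(\varphi_1,\dots,\varphi_K)$ of unit-norm atoms if $y=\Phi_Ix_I$ for a set $I$ of $S$ indices. OMP [12] tries to find $I$ one index at a time. Let $P(\Phi_J)$ be the orthogonal projection onto the span of the atoms indexed by $J$, and let $Q(\Phi_J)=\mathbb I-P(\Phi_J)$. Starting from $J=\emptyset$, the algorithm repeats
$$r_J=Q(\Phi_J)y,\qquad j\in\operatorname{argmax}_k|\langle\varphi_k,r_J\rangle|,\qquad J\leftarrow J\cup\{j\},$$
and stops at the latest when $r_J=0$. Ties may be broken arbitrarily.

With $H=\Phi^\star\Phi-\mathbb I$ and $\|\cdot\|$ the operator norm, the relevant parameters are
$$\mu=\max_{j,k}|H_{jk}|,\qquad \bar\mu^2=\max_k\frac1K\sum_jH_{jk}^2,\qquad \nu=\frac{\|\Phi\|^2}{K},\qquad \delta_I=\|\Phi_I^\star\Phi_I-\mathbb I\|.$$
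We always have $\bar\mu\le\mu$ and $\nu\ge1/K$. For a tight frame, meaning $\Phi\Phi^\star=\frac Kd\mathbb I$, we have $\nu=1/d$.

In the worst case, OMP succeeds if $2S\mu<1$ [16], and fast decay of the coefficients gains only a factor two [6]. To describe typical behaviour, one uses the model
$$y=\Phi x=\sum_{k\le S}\sigma_kc_k\varphi_{p(k)},\qquad I=\{p(1),\dots,p(S)\},\tag{1}$$
where $p$ is a permutation, $\sigma_k=\pm1$, $c_1\ge\dots\ge c_S>0$, and $c_k=0$ for $k>S$. For random $p$ and $\sigma$, Basis Pursuit succeeds as soon as $S\nu+S\mu^2\log K\lesssim1$, whatever the sequence $c$ [17]. For subsampled unitary matrices, it even recovers all signals on a random support [2].

The corresponding results for OMP depend on $c$. We call an integer $T\le S$ a *halving length* if
$$c_{i+T}\le c_i/2\quad\text{for all }i.$$
Every sequence has halving length $S$, and a geometric sequence with parameter $\alpha<1$ has one of size at most $\lceil1/(1-\alpha)\rceil$.

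Schnass [15] considered a fixed support with $\delta_I\le1/2$, Rademacher signs, and $c_{i+t}\le(1-\lambda/S)c_i$, so that the coefficients halve within $T=t\lceil S/\lambda\rceil$ terms. Her theorem gives recovery, except with probability $2SK^{1-2m}$, if
$$\big(T+\sqrt{mT\log K}+1\big)S\mu^2\le1/13.\tag{2}$$
Ruetz and Schnass [14] treat random supports. For the uniform distribution, their main requirement is $S\bar\mu^2\max_U\|c_U\|_2^2/\|c_U\|_\infty^2\lesssim1$. This maximum is comparable to the smallest halving length, so the product $ST$ appears again. For perturbed dictionaries, see [11]. With equal coefficients and $\bar\mu\asymp d^{-1/2}$, the conditions of [14, 15] stop at $S\asymp\sqrt d$. A decay-free guarantee at almost linear sparsity was stated in [3], but Section 5 contains a counterexample to it.

More is known for Gaussian dictionaries [18] and under the restricted isometry property, where $30S$ steps suffice [19], and $(1+\varepsilon)S$ steps suffice for random coefficients [10]. These results do not cover incoherent dictionaries in general. The union of the Dirac and Hadamard bases, for instance, can contain $2\sqrt d$ linearly dependent atoms.

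**Contribution:** We draw $p$ uniformly at random and allow arbitrary signs, which may depend on $p$. Theorem 1 removes the sparsity level from the decay condition. Theorem 2 shows that OMP still finds $x$ well beyond the point where it may pick wrong atoms. For a redundant tight frame with $\mu\asymp d^{-1/2}$ and $S\lesssim d$, and ignoring logarithms, the results compare as follows.

| | steps | condition | without decay |
|---|---|---|---|
| [14, 15] | $S$ | $ST\lesssim d$ | $S\lesssim d^{1/2}$ |
| Theorem 1 | $S$ | $T\lesssim d^{1/2}$ | $S\lesssim d^{1/2}$ |
| Theorem 2 | $S+O(ST/d)$ | $ST\lesssim d^{3/2}$ | $S\lesssim d^{3/4}$ |

We prove that the decay condition of Theorem 1 and the exponent $3/4$ in Theorem 2 are optimal. We also prove that $ST\mu^2\lesssim1$ cannot be relaxed for recovery of a fixed support in $S$ steps, so the randomness of $p$ is needed.

**Organisation:** Sections 2 and 3 treat noiseless signals, first with $S$ steps and then with additional ones. Section 4 adds noise, Section 5 contains the counterexamples, and Section 6 lists what remains open.

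## 2 Noiseless Case

From now on $m\ge1$ and $L=m\log K$. The letter $C$ denotes absolute constants that may change from line to line, and $\varepsilon_0>0$ is a sufficiently small absolute constant.

**Theorem 1.** *Let $y$ follow (1), with $p$ uniformly random and $c$ of halving length $T$. If*
$$T\bar\mu+S\nu+(S\bar\mu^2+T\mu^2+\mu)\,m\log K\le\varepsilon_0,\tag{3}$$
*then, except with probability $K^{-m}$, OMP recovers $I$ in $S$ steps for every choice of signs.*

We use the admissible sub-supports of [15], which consist of the $i-1$ strongest atoms and an unknown part of a window of length $T$. The term $TS\mu^2$ in (2) arises because projecting out the strong atoms can change each of the $T$ inner products with the window by $S\mu^2$. For random $p$, however, the window is a fresh sample once the strong atoms are fixed, so only the average change matters. This average is much smaller. It allows us to argue by diagonal dominance in the projected dictionary, as in the worst-case analyses [7, 16].

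We need three standard facts.

**(F1)** Let $G$ be a uniformly random $s$-subset of a finite set $\Omega$, and let $f:\Omega\to[0,\theta]$ have mean $\bar f$. Then
$$\mathbb P\Big(\sum_{j\in G}f(j)>2s\bar f+u\theta\Big)\le e^{-u}.$$
This follows from Markov's inequality, the bound $e^z\le1+2z$ on $[0,1]$, and the fact that sampling with replacement has larger exponential moments [8, Theorem 4].

**(F2)** For uniformly random $I$ and $r\ge2e^2S\nu$, [14, Section 3], building on [4], gives
$$\mathbb P(\delta_I\ge r)\le216K\exp\Big(-\min\Big\{\frac{r^2}{4e^2S\bar\mu^2},\frac r{2\mu}\Big\}\Big).$$
Hence $\delta_I\le C(S\nu+\bar\mu\sqrt{SL}+\mu L)$, except with probability $K^{-3m}$. Since always $\delta_I\le S\mu$, the same event gives $\delta_I\le C(S\nu+\mu\sqrt{SL})$.

**(F3)** If $\|\Psi^\star\Psi-\mathbb I\|\le1/2$ and $z$ vanishes on $A$, then
$$\tfrac12\|z\|_2^2\le\|Q(\Psi_A)\Psi z\|_2^2\le\tfrac32\|z\|_2^2.$$
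The lower bound holds because $Q(\Psi_A)\Psi z=\Psi z'$ for some $z'$ that agrees with $z$ outside $A$.

**Proof of Theorem 1.** Put $A_i=\{p(1),\dots,p(i-1)\}$, $Q_i=Q(\Phi_{A_i})$ and $w_{ij}=2^{-\lfloor(j-i)/T\rfloor}$. Then $c_j\le w_{ij}c_i$ for $j\ge i$. We claim that, except with probability $K^{-m}$, all $i\le S$ and $k\notin A_i$ satisfy
$$\|Q_i\varphi_k\|_2^2\ge\frac78,\qquad\sum_{i\le j\le S,\ p(j)\ne k}w_{ij}\,|\langle\varphi_k,Q_i\varphi_{p(j)}\rangle|\le\frac18.\tag{4}$$

Set $\kappa=2S\bar\mu^2+6L\mu^2$. Call a set $A$ regular if $\delta_A\le1/2$ and $\sum_{j\in A}H_{jk}^2\le\kappa$ for all $k$. By (F1) and (F2), $I$ is regular except with probability $K^{-3m}+K^{1-6m}$. When $I$ is regular, so are all $A_i$.

Fix $i$ and condition on $p(1),\dots,p(i-1)$ only. Suppose that $A_i$ is regular. For $k\notin A_i$ we then have $\|P(\Phi_{A_i})\varphi_k\|_2^2\le2\kappa$, which gives the first part of (4). On the complement of $A_i$, define $f(k)=0$ and, for $l\ne k$,
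$$f(l)=|\langle\varphi_k,Q_i\varphi_l\rangle|\le|H_{kl}|+|\langle P(\Phi_{A_i})\varphi_k,\varphi_l\rangle|\le\mu+2\kappa.$$
This complement has at least $K/2$ elements, and $\sum_l\langle P(\Phi_{A_i})\varphi_k,\varphi_l\rangle^2\le2K\nu\kappa$. By Cauchy–Schwarz, $\bar f\le\sqrt2\bar\mu+2\sqrt{\nu\kappa}$.

Split $\{i,\dots,S\}$ into the blocks on which $w_{ij}$ is constant. Each block has at most $T$ elements and is mapped by $p$ to a uniformly random subset of the complement of $A_i$. By (F1), except with probability $K^{-6m}$, the sum of $f$ over this subset is at most
$$2T(\sqrt2\bar\mu+2\sqrt{\nu\kappa})+6L(\mu+2\kappa).$$
This is at most $1/16$ by (3), because
$$T^2\nu\kappa=2(S\nu)(T\bar\mu)^2+6(T\nu)(T\mu^2L),\qquad L\kappa=2S\bar\mu^2L+6(\mu L)^2.$$
The block weights sum to at most $2$. A union bound over the at most $K^3$ choices of $i$, $k$ and the block now proves (4), with total failure probability at most $3K^{-3m}\le K^{-m}$.

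Assume (4), and relabel the atoms so that $p(k)=k$. Call $J$ admissible if $J=A_i\cup B$ with $i\le S$ and $B\subseteq\{i+1,\dots,i+T-1\}\cap I$. The empty set is admissible. For admissible $J$ we can write
$$r_J=\sum_{j=i}^Sz_jQ_i\varphi_j,\qquad z_j=x_j\text{ for }j\notin B.$$
Put $z_k=0$ for $k>S$, and let $R$ be the largest of $c_i$ and the $|z_j|$ with $j\in B$. Then $|z_j|\le w_{ij}R$, so (4) yields
$$\big|\langle\varphi_k,r_J\rangle-z_k\|Q_i\varphi_k\|_2^2\big|\le R/8\qquad\text{for all }k\ge i.\tag{5}$$
For $k\in B$ the inner product vanishes, so $|z_k|\le R/7$. Therefore $R=c_i$.

Now (5) gives $|\langle\varphi_i,r_J\rangle|\ge\frac68c_i$, whereas $|\langle\varphi_k,r_J\rangle|\le\frac58c_i$ if $k\ge i+T$ or $k>S$. The next index thus lies in $\{i,\dots,i+T-1\}\cap I$, and the next set is either admissible or equal to $I$. ∎

Up to constants, and with $\|\Phi\|^2$ in place of $\|H\|$, every term of (3) except the first already appears in the OMP theorem of [14]. The terms without $T$ are those that yield $\delta_I\le1/2$ through (F2), which [15] takes as a hypothesis. The gain is that $ST\bar\mu^2\lesssim1$ has become $T^2\bar\mu^2\lesssim1$.

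For example, take the Dirac-DCT dictionary, geometric coefficients, and $S$ a small multiple of $d/\log d$. Condition (2) needs $1-\alpha\gtrsim1/\log d$, while (3) needs only $1-\alpha\gtrsim d^{-1/2}$.

## 3 Noiseless Case with Additional Steps

A wrong atom need not spoil the output. If OMP reaches a set $J\supseteq I$ with $\Phi_J$ injective, then the residual vanishes and the least squares coefficients $\Phi_J^\dagger y$ equal $x_J$. They are zero on the wrong atoms and so reveal $I$. In this case we say that OMP recovers $x$.

**Theorem 2.** *Let $y$ follow (1), with $p$ uniformly random and $c$ of halving length $T$. Put $T_*=\min\{S,T\lceil2\log_2K\rceil\}$. Assume that $\Phi$ is a tight frame or that $T\ge S^2(m\mu^2+\nu)$. If*
$$S\nu+S\mu^2m\log^5K+ST_*\nu\mu\log^2K\le\varepsilon_0,\tag{6}$$
*then, except with probability $K^{-m}$, OMP recovers $x$ for every choice of signs in at most*
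$$S+CST_*\nu\log^2K$$
*steps.*

*For $T=S$, condition (6) alone suffices, and the conclusion holds simultaneously for all vectors $x$ with support $I$.*

Coherence keeps up to about $1/\mu$ wrong atoms well conditioned among themselves, however they were chosen. A random support is almost orthogonal to all sets of this size at once. It therefore suffices to show that fewer than about $1/\mu$ mistakes occur, although $S$ may be far larger. A bound of $\varepsilon S$ mistakes, as in [10], would be too weak.

The key is the following deterministic lemma. Its bound is quadratic in the correlation between correct and wrong atoms, and it asks only for a constant bound on their conditioning.

**Lemma 3.** *Let $\Psi$ have at most $K$ columns $\psi_k$, each of norm at most one. Let $y=\Psi_Gx_G+\eta$ and $0<\epsilon\le1/4$. Let $J_0\subset\dots\subset J_N$ be generated by OMP steps for $\Psi$ and $y$, from an arbitrary set $J_0$. Put $W=J_N\setminus G$ and $a_t=\|x_{G\setminus J_t}\|_2$. If*
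$$\|\Psi_{G\cup W}^\star\Psi_{G\cup W}-\mathbb I\|\le\tfrac12,\qquad\|\Psi_G^\star\Psi_W\|\le\epsilon,\qquad\|\eta\|_2<\epsilon a_t\ \text{ for all }t<N,$$
*then $|W\setminus J_0|\le C\epsilon^2|G|\log^2K$.*

**Proof.** In this proof, write $J_{t+1}=J_t\cup\{j_t\}$, $Q_t=Q(\Psi_{J_t})$ and $r_t=Q_t\Psi_Gx_G$. Let $g_t=|\langle\psi_{j_t},Q_ty\rangle|$ be the largest inner product at step $t$. Call $t$ wrong if $j_t\notin G$.

We start with the usual lower bound on $g_t$, compare [10, 19]. By (F3), $a_t^2/2\le\|r_t\|_2^2\le3a_t^2/2$. In particular $\|\eta\|_2\le\|r_t\|_2/2$, so
$$\langle Q_ty,\Psi_{G\setminus J_t}x_{G\setminus J_t}\rangle=\langle r_t+Q_t\eta,r_t\rangle\ge a_t^2/4.$$
The selection rule then gives
$$g_t\ge\frac{a_t^2}{4\|x_{G\setminus J_t}\|_1}.\tag{7}$$

Next we bound the $g_t$ at wrong steps from above. For wrong $t$, choose $u_t\in\psi_{j_t}+\operatorname{span}\Psi_{J_t\setminus G}$ such that
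$$Q(\Psi_G)u_t=Q(\Psi_{G\cup J_t})\psi_{j_t}.$$
The right-hand sides are Gram–Schmidt vectors, so they are pairwise orthogonal and have norm at most one. Put $v_t=P(\Psi_G)u_t$. Since $r_t$ is orthogonal to $\Psi_{J_t}$ and lies in the span of $\Psi_{G\cup J_t}$,
$$\langle\psi_{j_t},r_t\rangle=\langle u_t,r_t\rangle=\langle v_t,r_t\rangle.$$
By the hypotheses and (F3), every $u=\Psi_Wz$ satisfies
$$\|P(\Psi_G)u\|_2\le\sqrt2\,\epsilon\|z\|_2\le2\epsilon\|Q(\Psi_G)u\|_2.$$
Taking $u=\sum_tb_tu_t$ shows that $\|\sum_tb_tv_t\|_2\le2\epsilon\|b\|_2$. By duality,
$$\sum_{t\text{ wrong}}\langle v_t,f\rangle^2\le4\epsilon^2\|f\|_2^2\quad\text{for every }f.\tag{8}$$

The residual changes with $t$, so we combine (8) with the dyadic argument of Rademacher and Menshov. Let $t_1>\dots>t_n$ be wrong steps. The $n$ increments $r_{t_1},\,r_{t_2}-r_{t_1},\dots,r_{t_n}-r_{t_{n-1}}$ are pairwise orthogonal. For a dyadic interval $D\subseteq\{1,\dots,n\}$, let $f_D$ be the sum of the increments indexed by $D$.

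With $L_0=\lfloor\log_2K\rfloor+1$, each $r_{t_k}$ is a sum of at most $L_0$ of the $f_D$, and $\sum_D\|f_D\|_2^2\le L_0\|r_{t_n}\|_2^2$. Thus
$$\sum_k\langle v_{t_k},r_{t_k}\rangle^2\le L_0\sum_D\sum_k\langle v_{t_k},f_D\rangle^2\le4\epsilon^2L_0^2\|r_{t_n}\|_2^2.$$
The vectors $Q_t\psi_{j_t}$ are also pairwise orthogonal with norm at most one, so $\sum_t\langle\psi_{j_t},Q_t\eta\rangle^2\le\|\eta\|_2^2$. Together these bounds give
$$\Big(\sum_kg_{t_k}^2\Big)^{1/2}\le4\epsilon L_0a_{t_n}.\tag{9}$$

It remains to count. For $l\in\mathbb Z$, let $V_l$ be the largest member of the chain $G\setminus J_0\supseteq\dots\supseteq G\setminus J_N\supseteq\emptyset$ with $\|x_{V_l}\|_2\le2^l$. Put $s_l=|V_l\setminus V_{l-1}|$. Then $\sum_ls_l\le|G|$, and two applications of Cauchy–Schwarz give
$$\|x_{V_l}\|_1^2\le\Big(\sum_{k\le l}2^k\sqrt{s_k}\Big)^2\le2^{l+1}\sum_{k\le l}2^ks_k.$$
Let $n_l$ be the number of wrong steps with $2^{l-1}<a_t\le2^l$. At each of them $g_t\ge4^{l-2}/\|x_{V_l}\|_1$ by (7). Applying (9) to these steps, we obtain
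$$n_l\le C\epsilon^2L_0^2\,4^{-l}\|x_{V_l}\|_1^2\le C\epsilon^2L_0^2\sum_{k\le l}2^{k-l}s_k.$$
Summing over $l$ completes the proof. ∎

The second lemma provides $\epsilon$. It is a one-sided restricted isometry estimate of the type proved in [13]. We include a short proof, which uses Maurey's empirical method and level sets as in [1, 5].

**Lemma 4.** *Let $X$ have $K'\le K$ rows, at most $K$ columns, and entries of modulus at most $\theta$. Let $G$ be a uniformly random set of $s$ rows. Except with probability $K^{-5m}$, all $v$ satisfy*
$$\|(Xv)_G\|_2^2\le C\frac s{K'}\|Xv\|_2^2+C\theta^2m\log^3K\,\|v\|_1^2.$$

**Proof.** We may assume $\theta=\|v\|_1=1$. Then $f=Xv$ is the expectation of a random signed column of $X$. For $1\le l\le l_0=\lceil\log_2K\rceil$, put $N_l=\lceil33\cdot4^l\log(2K)\rceil$. By Hoeffding's inequality and a union bound over the rows, some average $g$ of $N_l$ signed columns has $\|f-g\|_\infty\le2^{-l-2}$. The set $E_l=\{j:|g_j|>3\cdot2^{-l-2}\}$ therefore satisfies
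$$\{j:|f_j|>2^{-l}\}\subseteq E_l\subseteq\{j:|f_j|>2^{-l-1}\}.$$
It belongs to a family of at most $(2K)^{N_l}$ sets that depends on neither $v$ nor $G$.

Apply (F1) to the indicators of all these sets, with $u_l=N_l\log(2K)+6L\le C4^lm\log^2K$. Except with probability $l_0K^{-6m}\le K^{-5m}$, we get for all $v$
$$\sum_{j\in G}f_j^2\le s4^{-l_0}+4\sum_l4^{-l}|G\cap E_l|\le1+\frac{8s}{K'}\sum_l4^{-l}|E_l|+4\sum_l4^{-l}u_l.$$
On the right, the first sum is at most $C\|f\|_2^2$ and the second is at most $Cm\log^3K$. ∎

The third lemma says that a tight frame stays incoherent when random atoms are projected out. The deterministic bound would only give $\mu+2S\mu^2$.

**Lemma 5.** *Let $\Phi$ be a tight frame with $S\nu+S\mu^2L\le\varepsilon_0$, and let $p$ be uniformly random. Except with probability $K^{-3m}$, we have $|\langle\varphi_k,Q(\Phi_{A_i})\varphi_l\rangle|\le2\mu$ for all $i\le S$ and $k\ne l$.*

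**Proof.** For $0\le t\le S$, let $\Omega_t$ be the complement of $A_{t+1}=\{p(1),\dots,p(t)\}$, and put
$$\Gamma^t=\Phi^\star Q(\Phi_{A_{t+1}})\Phi,\qquad\tau_t=\frac{K(d-t)}{d(K-t)}\in[\tfrac34,1],\qquad Z^t=\Gamma^t-\tau_t\mathbb I.$$
The matrix $\Gamma^t$ vanishes outside $\Omega_t\times\Omega_t$, and tightness gives $(\Gamma^t)^2=\frac Kd\Gamma^t$. By the Welch bound $\mu^2\ge\frac{K-d}{d(K-1)}$,
$$\tau_t-\tau_{t+1}=\frac{K/d-\tau_t}{K-t-1}=\frac{K(K-d)}{d(K-t)(K-t-1)}\le C\mu^2.\tag{10}$$

Call $t$ good if $|Z^t_{kl}|\le2\mu$ for all $k,l\in\Omega_t$. Let $t<S$ be good, write $\Gamma=\Gamma^t$, and fix $k,l\in\Omega_t$, possibly equal. If $p(t+1)=j\notin\{k,l\}$, then
$$Z^{t+1}_{kl}-Z^t_{kl}=D(j):=-\frac{\Gamma_{kj}\Gamma_{jl}}{\Gamma_{jj}}+(\tau_t-\tau_{t+1})\mathbb I_{kl},\qquad|D(j)|\le C\mu^2.$$
We sum $D(j)$ over $j\in\Omega_t\setminus\{k,l\}$. Since $\sum_j|\Gamma_{kj}\Gamma_{jl}|\le K/d$, replacing $\Gamma_{jj}$ by $\tau_t$ changes the sum by $O(\mu K/d)$. For $k\ne l$ we have
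$$\sum_{j\ne k,l}\Gamma_{kj}\Gamma_{jl}=(K/d-\Gamma_{kk}-\Gamma_{ll})\Gamma_{kl}=O(\mu K/d).$$
For $k=l$ we have
$$\frac1{\tau_t}\sum_{j\ne k}\Gamma_{kj}^2=\frac{\Gamma_{kk}(K/d-\Gamma_{kk})}{\tau_t}=K/d-\tau_t+O(\mu K/d),$$
and by (10) the main term cancels against the second summand of $D$. In both cases $|\sum_jD(j)|\le C\mu K/d$.

Now fix any $k,l$. Put $\xi_t=D(p(t+1))$ if $t$ is good and $k,l\in\Omega_{t+1}$, and put $\xi_t=0$ otherwise. Then $|\xi_t|\le C\mu^2$, and the conditional mean of $\xi_t$ given $p(1),\dots,p(t)$ has modulus at most $C\mu/d$. By Azuma's inequality and a union bound, except with probability $K^{-3m}$,
$$\Big|\sum_{s<t}\xi_s\Big|\le CS\mu/d+C\mu^2\sqrt{SL}\le\mu\quad\text{for all }k,l\text{ and }t\le S.$$
Since $|Z^0_{kl}|\le\mu$, induction shows that every $t\le S$ is good. ∎

**Proof of Theorem 2.** Put
$$n=\lceil C_1ST_*\nu\log^2K\rceil,\qquad\epsilon^2=C_0(T_*\nu+n\mu^2m\log^3K).$$
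We choose first $C_0\ge1$ large, then $C_1$ large, and finally $\varepsilon_0$ small. The constants $C$ below do not depend on these choices. Condition (6) implies $K\ge1/\varepsilon_0$, $n\mu\le\sqrt{\varepsilon_0}+C_1\varepsilon_0$ and $n\le2S\log^2K$. The last bound gives $n\mu^2m\log^3K\le2\varepsilon_0$. We may thus assume $n\mu\le1/4$ and $K^{-1/2}\le\epsilon\le1/4$.

Cut $\{1,\dots,S\}$ into consecutive blocks of length $T_*$, the last possibly shorter. Let $M_1,M_2,\dots$ be their images under $p$, followed by an empty set. Put
$$F_b=M_1\cup\dots\cup M_{b-1},\qquad G_b=M_b\cup M_{b+1},$$
and let $\Psi^b$ consist of the columns $Q(\Phi_{F_b})\varphi_k$ with $k\notin F_b$.

*Conditioning.* Let $v$ be a unit vector with at most $n$ non-zero entries. Then $\|v\|_1^2\le n$ and $\|\Phi v\|_2^2\le1+n\mu$, so $\|Hv\|_2\le\|\Phi\|\|\Phi v\|_2+1\le3\|\Phi\|$. Lemma 4 gives, for all such $v$,
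$$\|(Hv)_I\|_2^2\le C(S\nu+n\mu^2m\log^3K)\le C\varepsilon_0.\tag{11}$$
Together with (F2), this shows that all $W\subseteq I^c$ with $|W|\le n$ satisfy
$$\delta_{I\cup W}\le\max\{\delta_I,n\mu\}+\|\Phi_I^\star\Phi_W\|\le1/2.\tag{12}$$

*Correlation.* We claim that
$$\|(\Psi^b_{G_b})^\star\Psi^b_W\|\le\epsilon\quad\text{for all }b\text{ and all }W\subseteq(F_b\cup G_b)^c\text{ with }|W|\le n.\tag{13}$$
Suppose first that $T\ge S^2(m\mu^2+\nu)$. Expanding the projection, we bound the left side by
$$\|\Phi_{G_b}^\star\Phi_W\|+2\delta_I\|\Phi_{F_b}^\star\Phi_W\|.$$
Lemma 4, applied to $H$ and $G_b$, bounds the square of the first term by $C(T_*\nu+n\mu^2m\log^3K)$. The same bound holds for the square of the second term by (11), because (F2) gives
$$S\delta_I^2\le C\min\{S,\ S^3\nu^2+S^2\mu^2m\log K\}\le CT_*.$$

Suppose instead that $\Phi$ is tight. Let $X$ be the Gram matrix of $\Psi^b$ with its diagonal set to zero. It depends only on $F_b$, has at least $K/2$ rows, and again satisfies $\|Xv\|_2\le3\|\Phi\|$ for $n$-sparse unit vectors $v$. Given $F_b$, the set $G_b$ is a uniformly random set of at most $2T_*$ rows. Lemma 4 therefore gives (13) whenever the entries of $X$ are bounded by $2\mu$, and Lemma 5 guarantees this for all $b$.

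In either case the total failure probability is at most $2K^{-3m}+(S+1)K^{-5m}\le K^{-m}$. The rest of the proof is deterministic.

*Counting.* We say that a step of OMP belongs to phase $b$ if $M_b$ is the first block not contained in the current set $J$. We call the step stray if it selects an index outside $G_b$. Follow OMP until $I\subseteq J$ or until $n$ stray steps have occurred. Every index in $J\setminus I$ comes from a stray step, so by (12) the residual does not vanish earlier.

In phase $b$ we have $F_b\subseteq J$. The steps of this phase are thus OMP steps for the matrix $\Psi^b$ and the signal
$$Q(\Phi_{F_b})y=\Psi^b_{G_b}x_{G_b}+\eta,$$
where $\eta$ collects the blocks after $M_{b+1}$. If there are such blocks, then $T_*=T\lceil2\log_2K\rceil$, and each of their coefficients has modulus at most $K^{-2}\min_{k\in M_b}|x_k|$. So before each step of the phase,
$$\|\eta\|_2\le K^{-1}\min_{k\in M_b}|x_k|<\epsilon\|x_{G_b\setminus J}\|_2.$$
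Up to the end of the phase, all indices in $J\setminus(F_b\cup G_b)$ come from stray steps, so there are at most $n$ of them. By (12), (F3) and (13), Lemma 3 applies to every phase.

Since $\sum_b|G_b|\le2S$, the total number of stray steps is at most
$$C\epsilon^2S\log^2K\le CC_0\big(C_1^{-1}+\varepsilon_0\big)n<n.$$
The run therefore ended with $I\subseteq J$ and $|J\setminus I|\le n-1$. By (12), $\Phi_J$ is injective.

Finally, let $T=S$. Then (6) implies $T\ge S^2(m\mu^2+\nu)$. There is a single block, and all events used above depend on $I$ alone. The conclusion thus holds for all $x$ with support $I$. ∎

For a tight frame with $K\ge2d$, the Welch bound gives $\nu\le2\mu^2$. The last term of (6) is then at most $ST\mu^3$ up to logarithms, so we gain a factor $\mu$ over (2).

In the Dirac-DCT dictionary, OMP recovers every signal on a random support of size $S\lesssim d^{3/4}/\log d$. It picks $O(S^2\log^2d/d)=O(\sqrt d)$ wrong atoms on the way, a vanishing fraction of $S$.

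## 4 Noisy Case

The proof of Theorem 1 leaves room for noise. Let $\tilde y=y+\eta$, where $\eta$ is independent of $p$ and sub-Gaussian with parameter $\rho$. This means that $\mathbb Ee^{\langle v,\eta\rangle}\le e^{\rho^2\|v\|_2^2/2}$ for all $v$.

**Theorem 6.** *Under the assumptions of Theorem 1, let $s\le S$ satisfy $c_s\ge60\rho\sqrt{m\log K}$. Except with probability $2K^{-m}$, OMP applied to $\tilde y$ selects only indices from $I$ until it has found $p(1),\dots,p(s)$.*

**Proof.** Condition on $p$ and take a union bound over $i\le s$ and all $k$. Except with probability $2K^{2-9m/2}\le K^{-m}$, this gives
$$|\langle Q_i\varphi_k,\eta\rangle|\le3\rho\sqrt L\le c_i/20.$$
Assume also (4), and relabel as before. For admissible $J=A_i\cup B$ with $i\le s$, the residual is $\sum_{j\ge i}z_jQ_i\varphi_j+Q_i\eta$, with $z_j=x_j$ for $j\notin B$. So (5) holds with right-hand side $R/8+c_i/20$.

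It follows that $|z_k|\le R/5$ on $B$, and hence $R=c_i$. The inner product with $\varphi_i$ has modulus at least $0.7c_i$. Those with $k\ge i+T$ or $k>S$ have modulus at most $0.675c_i$. The next set is again admissible or equal to $I$. ∎

For random supports, this removes the requirement $Ts\mu^2\lesssim1$ from the noisy result of [15], while keeping the same order of noise level.

## 5 Counterexamples

We now show that none of the three thresholds $ST\mu^2\asymp1$, $T\mu\asymp1$ and $S\approx d^{3/4}$ is an artefact of the analysis.

**Theorem 7.**

*(a) Fixed support. Let $T\le S/2$, $S\mu^2<1/4$ and $ST\mu^2\ge41$. There are a dictionary of coherence $\mu$, a permutation with $\delta_I=1/2$, and a sequence of halving length $T$ with the following property. For Rademacher signs, OMP picks a wrong atom within $S$ steps with probability at least $1-T^{-1/2}$.*

*(b) Random support. Let $d=N+1$ and $12\sqrt N\le T\le S\le N$. There are a basis of $\mathbb R^d$ with $\mu=1/(4\sqrt N)$ and $\nu\le2/d$, and a sequence of halving length $T$, with the following property. For uniformly random $p$ and independent Rademacher signs, OMP picks a wrong atom within $S$ steps with probability at least $1-T^{-1/2}-S/d$.*

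*(c) Any number of steps. For infinitely many $d$ there is a dictionary with $d\le K\le2d$, $\mu\le C/\sqrt d$ and $\nu\le C/d$ with the following property. If $S\ge Cd^{3/4}\sqrt{\log d}$, then with probability tending to one as $d\to\infty$, a uniformly random set $I$ of size $S$ is the support of a vector $x$ for which OMP never selects some index of $I$.*

Parts (a) and (b) use a small negative correlation between the atoms. It makes OMP remove the atoms of the minority sign first, so the remaining signs are all equal and no longer cancel. In part (c), OMP is led through about $\mu^{-1}\log d$ wrong atoms whose span contains a correct one. These atoms form an ill-conditioned triangular system with large pivots, in the spirit of Kahan's example [9].

**Proof.** *The mechanism behind (a) and (b).* Let $\psi_1,\dots,\psi_N$ have the positive definite Gram matrix $a\mathbb I-\gamma\mathbf 1\mathbf 1^\star$ with $\gamma>0$. Let $\psi_0$ satisfy $\langle\psi_0,\psi_i\rangle=\beta$ for $i\ge1$, where
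$$(\beta-\gamma)T>2a.\tag{14}$$
Consider $y=\sum_{i\ge1}x_i\psi_i$. Suppose that $T$ coefficients equal $\pm1$ and have non-zero sum, and that the moduli of the others sum to less than $1/2$. We claim that OMP selects $0$ within $T$ steps. By symmetry we may assume that the signs have positive sum.

For $J\subseteq\{1,\dots,N\}$, put $b=\sum_{i\notin J}x_i$ and $\kappa=a/(a-\gamma|J|)\ge1$. The normal equations give $r_J=\sum_{i\notin J}x_i\psi_i+(\gamma\kappa b/a)\sum_{j\in J}\psi_j$. Hence
$$\langle\psi_i,r_J\rangle=ax_i-\gamma\kappa b\quad(i\ge1,\ i\notin J),\qquad\langle\psi_0,r_J\rangle=\beta\kappa b.$$
While $J$ contains only indices with $x_i=-1$, we have $b>0$. Any remaining index with $x_i=-1$ then strictly beats every $i\ge1$ with $x_i\ne-1$. So OMP either selects $0$ or exhausts the coefficients equal to $-1$, of which there are fewer than $T/2$.

In the second case $b\ge T/2$, and (14) gives $\beta\kappa b>a+\gamma\kappa b$. The index $0$ is then selected next, which proves the claim. Note that $T$ Rademacher signs have zero sum with probability at most $T^{-1/2}$.

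*(a)* Put $s=S-T$ and $\xi=1/(2\sqrt{sT})\le\mu$. Let $\varphi_1,\dots,\varphi_s$ and $\varphi_{s+1},\dots,\varphi_S$ be two orthonormal systems whose mutual inner products all equal $-\xi$. Let $\varphi_0$ have inner product $\mu$ with the atoms of the first system and $0$ with those of the second. Such atoms exist because $\|H\|\le1/2+\mu\sqrt s<1$. The support $I=\{1,\dots,S\}$, in its natural order, has $\delta_I=1/2$.

Take $c_i=1$ for $s<i\le S$ and $c_i=8\sum_{j>i}c_j$ for $i\le s$. If $i\le s$ and OMP has selected $1,\dots,i-1$, then the residual is within $c_i/8$ of $x_i\varphi_i$. As $\mu<1/2$, OMP selects $i$.

After $s$ steps, the projected atoms have the form above, with $a=1$, $\gamma=1/(4T)$ and $\beta=s\mu\xi$. Since $sT\mu^2\ge20.5$, we have $(\beta-\gamma)T=\frac12\mu\sqrt{sT}-\frac14>2$, which is (14).

*(b)* Let $\varphi_1,\dots,\varphi_N$ have mutual inner products $-\gamma$ with $\gamma=1/(2N)$, and let $\langle\varphi_0,\varphi_i\rangle=\mu$ for $i\ge1$. Then $\|H\|\le3/4$, so these atoms exist and form a basis with $\nu\le2/d$.

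Take $c_1=\dots=c_T=1$ and $c_{T+j}=4^{-j}$ for $1\le j\le S-T$. With $a=1+\gamma$ and $\beta=\mu$, we have $(\beta-\gamma)T\ge5/2>2a$. The claim applies unless $0\in I$ or the first $T$ signs sum to zero.

*(c)* Let $h\ge16$ be a large power of two, and put
$$\zeta=(2/3)^{1/(2h)},\qquad\beta=\Big(\sum_{j=1}^h\zeta^{2j}-\zeta\Big)^{-1}\le\frac1{2h/3-1}\le\frac2h,\qquad n=2h(1+\lceil3\log h\rceil).$$
Let $a_k=\beta$ for $k\in\{1\}\cup\{2,4,\dots,2h\}$, and let $a_k=0$ otherwise. Then $\sum_ka_k<2$ and $\sum_ka_k(-\zeta)^k=1$. For an orthonormal system $q_1,\dots,q_n$, define the $n+1$ unit vectors
$$w_t=\kappa_t\Big(q_t-\sum_{1\le k<t}a_kq_{t-k}\Big),\qquad v=\omega\sum_{t=1}^n(-\zeta)^{n-t}q_t.$$
The normalising factors satisfy $1=\kappa_1\ge\dots\ge\kappa_n\ge0.8$ and $\omega\le(2h/3)^{-1/2}<1/3$. The matrix $(w_1,\dots,w_n)$ has norm at most $3$, and $|\langle w_t,w_{t'}\rangle|\le3\beta\le6/h$ for $t\ne t'$. Moreover,
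$$\langle w_t,v\rangle=\kappa_t\omega(-\zeta)^{n-t}\Big(1-\sum_{k<t}a_k(-\zeta)^k\Big).$$
This vanishes for $t>2h$. For $t\le2h$ its modulus is at most $\zeta^{n-2h}\le1/h$.

For $f_i=\sum_{t\ge i}q_t$ we have
$$|\langle v,f_i\rangle|\le\omega,\qquad\langle w_t,f_i\rangle=0\ \ (t<i),\qquad\langle w_t,f_i\rangle=\kappa_t\Big(1-\sum_{k\le t-i}a_k\Big)\ \ (t\ge i).$$
For $t>i$ the last sum lies strictly between $0$ and $2$. So among the $n+1$ vectors, $w_i$ has strictly the largest absolute inner product with $f_i$, and this inner product lies in $[0.8,1]$.

We now assemble the dictionary. Put $N=h^2$ and $R=\lfloor N/(n+1)\rfloor$. Take orthonormal vectors $u_1,\dots,u_R\in\{\pm1/h\}^N$ from a Hadamard matrix. Enlarge $\mathbb R^N$ to dimension $d=N+R(n-1)$, and let $E_l$ be spanned by $u_l$ and its own $n-1$ new coordinate vectors. In each $E_l$ place a copy of $w_1,\dots,w_n,v$ for which $f_1=\sqrt n\,u_l$.

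The dictionary consists of these copies and the coordinate vectors $e_1,\dots,e_N$. The spaces $E_l$ are mutually orthogonal, and $|\langle e_j,z\rangle|=|\langle u_l,z\rangle|/h$ for $z\in E_l$. Therefore $N\le d\le K\le2N$, $\mu\le6/h$ and $\|\Phi\|^2\le11$.

Let $S\ge12h\sqrt n$, which is of order $d^{3/4}\sqrt{\log d}$. Let $I_0\subseteq I$ index the coordinate vectors in the support. With probability tending to one, the following three statements hold:

- $|I_0|\ge S/4$;
- $|\sum_{j\in I_0}h^2u_l(j)u_{l'}(j)|\le|I_0|/2$ for all $l\ne l'$;
- $I$ contains the index of the vector $v$ of some copy.

The first two follow from Hoeffding's inequality for sampling without replacement. The third fails with probability at most $e^{-SR/K}\to0$.

Fix a copy $l$ whose vector $v$ is in the support, and set $y_0=\sum_{j\in I_0}hu_l(j)e_j$. The projection of $y_0$ onto $E_l$ is $\lambda f_1$, where $\lambda=|I_0|/(h\sqrt n)\ge3$. Its projection onto any other $E_{l'}$ is that copy's $f_1$ times a factor of modulus at most $\lambda/2$.

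Suppose that OMP has selected $w_1,\dots,w_{i-1}$ from copy $l$. The residual is then $y_0-\lambda\sum_{t<i}q_t$, and its projection onto $E_l$ is $\lambda f_i$. Its absolute inner products are at most $1+|I_0|/h^2\le2$ with the $e_j$, and at most $\lambda/2$ with the atoms of other copies. Within copy $l$ the unique maximiser is $w_i$, with inner product at least $0.8\lambda\ge2.4$.

Hence OMP selects $w_1,\dots,w_n$ in this order. Afterwards the residual stays orthogonal to $E_l$, so $v$ is never selected. All $n$ choices were strict, so the same happens for every signal close enough to $y_0$. Such signals include some whose coefficient vector has support exactly $I$. ∎

In part (b), take $T=\lceil12\sqrt N\rceil$ and $S=o(d/\log d)$. Then $T\bar\mu\le4$, while all other terms of (3) tend to zero for fixed $m$. So the decay condition of Theorem 1 is optimal up to a constant. Part (c) matches Theorem 2 for $T=S$ up to a factor $\log^{3/2}d$ in the sparsity level.

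Part (b) also contradicts [3, Theorem 1], which asserts recovery in $S$ steps for $S(\mu^2+\nu)\log K\lesssim1$ and small noise. That theorem assumes $\mu\le1/(240\log K)$ and that all row sums of $H$ have modulus at most $(K-1)\mu/\sqrt d$. For even $N$, negate half of $\varphi_1,\dots,\varphi_N$. This leaves the distribution of $y$ unchanged and makes all row sums at most $2\mu$ in modulus, so both assumptions hold for large $N$. The failure persists under sufficiently small noise, since our comparisons were strict. The proof in [3] applies a bound valid for a fixed vector to vectors that depend on the support.

## 6 Discussion

On a random support, the decay that OMP needs to avoid wrong atoms is governed by the coherence and not by the sparsity level. Without decay, random supports and random signs together do not prevent wrong atoms beyond $S\asymp\sqrt d$. These mistakes are harmless for much longer, however: for $\mu^2\asymp\nu\asymp1/d$, all signals on a random support are recovered up to $S\approx d^{3/4}$.

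We have not optimised constants or logarithms, and several questions remain open. The coefficients in Theorem 7(c) depend on the support, so we do not know whether $3/4$ is still optimal when $c$ is fixed and the signs are random. We also do not know whether (6) is sharp for halving lengths strictly between $1/\mu$ and $S$, or whether tightness can be dropped in that whole range. Finally, parts (a) and (b) use many equal coefficients, so exactly geometric or Gaussian coefficients may allow recovery in $S$ steps beyond $T\mu\asymp1$.
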